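\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\Mco}{\mathcal M^{\rm co}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\costs}{\mathit{cost}_{\rm sure}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Nat}{\mathbb N}

\title{The Minimal Expected Cost of Distributed Synthesis with Priced Communication is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Distributed Synthesis with Priced Communication}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In distributed synthesis, several processes, each with its own partial view of the environment, must jointly realize an LTL specification. The problem is undecidable when the processes cannot communicate, and is essentially centralized when they may tell each other everything. In between lies the question that a designer faces: how little communication suffices?

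We show that this question can be answered to any precision. We consider any number of processes that may exchange arbitrary messages at a price per bit. They must surely satisfy an $\omega$-regular specification, and they minimize the expected long-run cost of their messages and actions against a probabilistic environment. We give an algorithm that, for every $\epsilon>0$, computes the optimal cost within $\epsilon$ and synthesizes a correct protocol that is $\epsilon$-optimal among all protocols, with no bound on their memory or message length. For safety and co-B\"uchi specifications, the synthesized protocol has finite memory. The approximation cannot be avoided: whether the optimal cost is $0$ is undecidable, already for two processes and a safety specification.

The result extends the solution of parity-MDPs by Almagor, Kupferman, and Velner from one controller to many. It applies to minimal communication in arbitrary architectures, to synthesis with penalties, and to distributed sensing.
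\end{abstract}

\section{Introduction}

\emph{Synthesis} turns a specification into a system that satisfies it in every environment~\cite{PR89}. A specification usually has many correct implementations, and a designer wants a good one. Almagor, Kupferman, and Velner~\cite{AKV16} formalized this by \emph{parity-MDPs}, in which the specification is a hard constraint on all computations, and the expected long-run cost is minimized subject to it. Their main application concerns the information that a correct system needs. They compute the least rate at which a single controller has to read its sensors.

The need for information is most pressing in distributed systems, where it takes the form of communication. Here, even the Boolean problem is an obstacle. Pnueli and Rosner showed that synthesis is undecidable for two processes with separate inputs~\cite{PR90}, and it stays undecidable in every architecture with an information fork~\cite{FS05}. If the processes share all they see, the problem becomes decidable, but the resulting system is distributed in name only. Peled and Schewe~\cite{PS11} advocate the course between these extremes, which is to permit communication and minimize it. To the best of our knowledge, no algorithm has been known that finds, or even approximates, this minimum for general specifications. One may well expect that none exists, since the undecidable case of no communication lies at the bottom of the range over which we minimize.

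In this work we give such an algorithm. We introduce \emph{distributed parity-MDPs}. In each step, the processes exchange messages over a network with a price per bit, read private inputs, and generate outputs. The inputs form a Markov chain that the outputs may influence. A deterministic parity automaton must accept every possible computation, and the cost of a step is the price of its messages plus a penalty that depends on its inputs and outputs. Given $\epsilon>0$, the algorithm returns a number $u$ and a correct protocol of cost at most $u+\epsilon$, such that no correct protocol costs less than $u$. The number of processes is arbitrary, and no hierarchy of information is assumed.

Let us explain the difficulty. Lower bounds are easy to obtain: solve the problem for $n$ steps, giving the processes the state of the automaton for free at the start. To turn an $n$-step solution into an infinite one, we would like to resynchronize the processes every $n$ steps. But the state of the automaton depends on the joint history, and finding it can be as expensive as communicating all along. For example, the automaton may count, modulo $2$, the steps in which two processes both read $1$. Its state is then an inner product, whose computation takes $\Omega(n)$ bits even on random inputs~\cite{CG88}. A good protocol may therefore have to run forever without anybody knowing the state, relying on private memories that grow without bound.

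Our solution is to let the processes exchange their \emph{plans} instead of their histories. After a long block of steps, each process announces how it would behave in the next $M$ steps. The length of the announcement does not depend on the length of the block. The announcements do not reveal the state, but they determine a set of states from all of which one common behavior is safe and cheap for $M$ steps. We show that for a suitable and computable $M$, such a set admits a safe and cheap behavior forever. The processes can then erase their memories and start a new block. Liveness is handled on top of this by rare full synchronizations at random times.

The algorithm is primitive recursive but not elementary. We apply it to the minimal communication needed for an LTL formula in a given architecture, and to distributed versions of both applications in~\cite{AKV16}, namely penalties and sensing.

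\subsection{Related Work}

Optimizing an expectation under a worst-case guarantee was studied in~\cite{BFRR14} for mean-payoff guarantees and in~\cite{AKV16} for parity guarantees. Later work treats other soft objectives and stochastic games~\cite{BRR17,DG26}. In these works the system is a single decision maker.

Positive results for distributed synthesis typically restrict the architecture or the pattern of communication~\cite{PR90,KV01,FS05}. A recent example is the classification of message adversaries for two processes in~\cite{BBF26}, where messages carry entire histories and are not charged for. Restricting the specification to safety does not help~\cite{Sch14}. Several works aim at reducing communication. Peled and Schewe~\cite{PS11} use knowledge to avoid synchronizations when enforcing an invariant. Rudie, Lafortune, and Lin~\cite{RLL03} find inclusion-minimal sets of communications for agents that are given in advance. Finkbeiner, Metzger, and Moses~\cite{FMM22} derive necessary information flows from a specification. These methods do not bound the distance from the least cost over all correct implementations.

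In stochastic control, decentralized MDPs~\cite{BGIZ02} have been extended with costly communication~\cite{GZ04,SKJN21}, and the rate needed to emulate a fully informed controller is studied in~\cite{RTW17}. These models have no hard temporal constraint. As we discuss in Section~\ref{sec:comparison}, it is this constraint that makes synchronization expensive.

We borrow several ideas. The reduction to good end components, and the option of giving up on the cost with a small probability, come from~\cite{AKV16}. The coordinator is that of the common-information approach~\cite{NMT13}, and our sets of states are those of Reif's construction~\cite{Rei84}. The choice of a stable scale by pigeonhole is familiar from the strong regularity lemma~\cite{AFKS00}. Using sets of states to keep errors from accumulating is close in spirit to~\cite{CSZ22}.

\section{Distributed Parity-MDPs}
\label{sec:prelim}

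A \emph{distributed parity-MDP} $\M$ has the following components.
\begin{itemize}
\item Processes $1,\dots,k$, where process $i$ has a finite input alphabet $I_i$ and a finite output alphabet $O_i$. Let $I=\prod_i I_i$ and $\Sigma=\prod_i(I_i\times O_i)$. The elements of $\Sigma$ are \emph{letters}.
\item An initial letter $\sigma_0$ and, for every letter $\sigma$, a rational distribution $P(\sigma,\cdot)$ on $I$.
\item A rational cost function $c:\Sigma\to[0,\infty)$.
\item A deterministic parity automaton (DPW) $\A=\langle\Sigma,Q,q_0,\delta,\alpha\rangle$. A run is accepting if the maximal rank $\alpha(q)$ that it sees infinitely often is even.
\item A \emph{network}, which is a directed graph on the processes with a positive rational price on each link, and a number $\nu\ge1$ of rounds. Every process can reach every other along at most $\nu$ links.
\end{itemize}

Step $t=1,2,\dots$ starts with a \emph{communication phase} of $\nu$ rounds. In each round, every process sends a binary string, possibly empty, on each of its outgoing links. Next, a joint input is drawn from $P(\sigma_{t-1},\cdot)$, and each process sees its own component. Finally, each process generates an output. The inputs and outputs form the letter $\sigma_t$. The cost of the step is $c(\sigma_t)$ plus, for every message, its length times the price of its link.

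The \emph{view} of a process is the sequence of inputs and messages that it has received. A \emph{protocol} $f$ gives each process a function from its views to its next messages or output. It has \emph{finite memory} if every process is a finite-state machine. A \emph{history} is a finite sequence of letters, and it is \emph{possible} if $f$ generates it with positive probability. A possible history determines all the views and messages along it. A \emph{computation} of $f$ is an infinite word whose prefixes are all possible, and $f$ is \emph{correct} if $\A$ accepts all its computations. Thus, correctness is sure and not merely almost sure. When $P$ has full support, it is required against every input sequence.

Let $\cost_n(f)$ be the expected total cost of the first $n$ steps. We define
\[
\cost(f)=\limsup_{n\to\infty}\tfrac1n\cost_n(f),\qquad
\costs(\M)=\inf\{\cost(f): f\text{ is correct}\}.
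\]

We also run protocols from letters other than $\sigma_0$, and for finitely many steps. For a possible history $h$, the \emph{continuation} $f|h$ is the protocol in which every process behaves as it does in $f$ after its view of $h$. It starts from the last letter of $h$. Conditioned on $h$, the expected cost of the next $n$ steps of $f$ is $\cost_n(f|h)$. The messages of the first step of a protocol depend on no input. They are known in advance, and we omit them when we run one protocol inside another.

Let $p$ be the least positive value of $P$, and let $\lambda$ be the least price ($\lambda=1$ if there are no links). A possible history of length $n$ has probability at least $p^n$. Hence, for every message $w$ that $f$ can send in its first $n$ steps,
\begin{equation}\label{eq:length}
|w|\le \cost_n(f)/(\lambda p^n).
\end{equation}

In a \emph{broadcast}, each process sends a string of an agreed length $\ell$ to all the others along fixed shortest paths. This takes one communication phase and costs at most $\Lambda\ell$, for a constant $\Lambda$ that depends on the network. As the lengths are known, the broadcast can be prefixed to other messages without delimiters. We fix an integer $B\ge\max\{1,\ \max c+\Lambda\lceil\log_2|\Sigma|\rceil\}$. Broadcasting the last $n$ letters then costs at most $Bn$. With \emph{full communication}, the last letter is broadcast in every step, and a step costs at most $B$.

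\paragraph*{The Coordinator}
A \emph{rule} is a tuple of functions $d_i:I_i\to O_i$. The MDP $\Mco$ has the \emph{positions} $\Sigma\times Q$ as states, starts in $v_0=(\sigma_0,q_0)$, and has the rules as actions. When a rule is chosen in $(\sigma,q)$, an input is drawn from $P(\sigma,\cdot)$, the rule completes it to a letter $\sigma'$, and the next position is $(\sigma',\delta(q,\sigma'))$. The rank of $(\sigma,q)$ is $\alpha(q)$.

Every protocol induces a strategy in $\Mco$, because once the history is fixed, the next output of a process depends only on its next input. Conversely, every strategy can be implemented with full communication, and with finite memory if it is memoryless. Let $W$ be the set of positions from which the parity condition can be surely won in $\Mco$. We compute $W$, and a memoryless strategy that wins from it, by solving a parity game. A correct protocol exists iff $v_0\in W$, and a correct protocol never leaves $W$.

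\paragraph*{End Components}
An \emph{end component} (EC) of an MDP is a nonempty set $C$ of states such that every state in $C$ has an action that surely keeps the play in $C$, and $C$ is strongly connected by such actions. Following~\cite{AKV16}, an EC of $\Mco$ is \emph{good} (a GEC) if it is contained in $W$ and its maximal rank is even. The union of two intersecting GECs is a GEC, so the maximal GECs are disjoint. We use the following standard facts~\cite{dA97,BK08,Put94}. The numerical bounds are justified in Appendix~\ref{app:mdp}.

\begin{lemma}\label{lem:mdp}
Consider an MDP with $s$ states whose positive probabilities are at least $p$, and let $H=sp^{-s}$.
\begin{enumerate}
\item[(a)] Under every strategy, the states visited infinitely often form an EC w.p.~$1$.
\item[(b)] Let $G$ be the set of states from which a target $Y$ can be reached w.p.~$1$. One can compute $G$ and a memoryless strategy that, from $G$, surely stays in $G$ until it reaches $Y$, and reaches $Y$ in expected time at most $H$. From a state outside $G$, every strategy reaches $Y$ w.p.\ at most $1-p^s$.
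\item[(c)] Under every strategy, the expected number of steps whose two endpoints are not in a common maximal EC is at most $H$.
\item[(d)] Given costs on the states, the minimal expected mean cost is attained by a memoryless strategy. For rational data, both can be computed.
\end{enumerate}
\end{lemma}

\section{Solving Distributed Parity-MDPs}

We first show that an exact solution, like the one that~\cite{AKV16} gives for a single controller, is impossible. The proof is a variant of the classical reductions for distributed synthesis~\cite{PR90,Sch14}.

\begin{theorem}\label{thm:undec}
It is undecidable whether $\costs(\M)=0$. This holds already for two processes, independent uniform inputs, $c\equiv0$, and a safety specification that has a correct protocol.
\end{theorem}

\begin{proof}
Consider a finite set of tiles with a horizontal and a vertical matching relation. It is undecidable whether it tiles $\Nat\times\Nat$~\cite{Ber66}, and it does so iff it tiles every finite square. We may assume that some tile $\tau_0$ has both a right and an upper neighbor, as otherwise there is no tiling.

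Each process reads symbols from $\{\#,a,b,?\}$ and outputs tiles. There is a link of price $1$ in each direction. A \emph{query} for the cell $(i,j)$ is an input segment $\#a^ib^j?$, and its \emph{answer} is the tile generated in its last step. Suppose that the two processes get queries for cells $z_1$ and $z_2$, starting in the same step. The specification requires the answers to be equal if $z_2=z_1$, to match horizontally if $z_2=z_1+(1,0)$, and to match vertically if $z_2=z_1+(0,1)$. A finite automaton can detect violations, so this is a regular safety property.

A correct protocol exists. With full communication, both processes output $\tau_0$, with one exception. In the last two cases the query of process~2 ends one step after that of process~1, so process~2 recognizes the case and answers with a suitable neighbor of $\tau_0$.

If there is a tiling, then the processes can answer according to it and send nothing, so $\costs(\M)=0$. Otherwise, some $n\times n$ square has no tiling. Let $f$ be correct and let $h$ be a possible history. Suppose that $f|h$ sends only empty messages in its first $2n$ steps, on all inputs. Then each process answers a query that starts right after $h$, for a cell of the square, by a function of the cell alone. By the specification, the two functions are equal and form a tiling, a contradiction. So $\cost_{2n}(f|h)\ge16^{-2n}$ for every $h$, and $\costs(\M)\ge16^{-2n}/(2n)>0$.
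\qed
\end{proof}

Our main result is that the optimum can nevertheless be approached as closely as we wish.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a distributed parity-MDP $\M$ and a rational $\epsilon>0$, decides whether $\M$ has a correct protocol. If so, it returns a rational number $u$ and a correct protocol $f$ such that
\[
u\ \le\ \costs(\M)\ \le\ \cost(f)\ \le\ u+\epsilon .
\]
Moreover:
\begin{enumerate}
\item If $\A$ is a co-B\"uchi automaton (its ranks are in $\{0,1\}$), and in particular for safety specifications, then $f$ has finite memory.
\item The value $\costs(\M)$ does not change if $\limsup$ is replaced by $\liminf$ in its definition.
\item The running time is bounded by a tower of exponentials whose height is doubly exponential in the size of the input.
\end{enumerate}
\end{theorem}

An infinite-memory protocol is returned as a program for each process. In the rest of this section we assume that $v_0\in W$ and $\epsilon\le1$. Section~\ref{sec:lower} assigns a value to every EC and derives a lower bound on $\costs(\M)$. Section~\ref{sec:finite}, which is the heart of the proof, approximates the value of an EC by a finite-memory protocol. Section~\ref{sec:infinite} adds the parity condition and combines the components.

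\subsection{The Value of an End Component}
\label{sec:lower}

Let $C$ be an EC of $\Mco$. Let $J_n(C)$ be the least expected total cost of an $n$-step protocol that starts at some position of $C$ and surely stays in $C$.

\begin{lemma}\label{lem:J}
The number $J_n(C)$, and a protocol that attains it, are computable. Also, $J_n(C)\le Bn$ and $J_{n+m}(C)\ge J_n(C)+J_m(C)$.
\end{lemma}

\begin{proof}
Full communication gives $J_n(C)\le Bn$. By~\eqref{eq:length}, we can then bound the length of the messages, which leaves finitely many protocols to try. If a protocol stays in $C$ for $n+m$ steps, then its first $n$ steps cost at least $J_n(C)$, and each of its continuations after $n$ steps costs at least $J_m(C)$.
\qed
\end{proof}

It follows that $J_m(C)/m\le J_n(C)/n$ when $m$ divides $n$. By Fekete's lemma, we can define the \emph{value} of $C$ as
\[
\rho(C)=\lim_n J_n(C)/n=\sup_n J_n(C)/n .
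\]

Let $\theta$ map each maximal GEC to a number in $[0,B]$. We restrict $\Mco$ to $W$ and to the rules that surely stay in $W$. A position in a maximal GEC $C$ gets the cost $\theta(C)$, and every other position gets the cost $B$. We call this MDP $\M_\theta$, and denote its minimal expected mean cost from $v_0$ by $\val(\theta)$. Clearly, $\val$ is monotone in $\theta$.

\begin{lemma}\label{lem:lower}
Every correct protocol $f$ satisfies $\liminf_n\cost_n(f)/n\ge\val(\rho)$.
\end{lemma}

\begin{proof}
Let $v_t$ be the position after $t$ steps. By Lemma~\ref{lem:mdp}(a) and correctness, w.p.~$1$ the play eventually stays in one maximal GEC. Let $\mu_C$ be the probability that this GEC is $C$. Then $\Pr[v_t\in C]\to\mu_C$. The strategy that $f$ induces in $\M_\rho$ has mean cost $\sum_C\mu_C\rho(C)$, so this sum is at least $\val(\rho)$.

Fix $m$. Let $F_t^C$ be the event that $v_t\in C$ but the continuation of $f$ at time $t$ can leave $C$ within $m$ steps. Given $F_t^C$, it does leave w.p.\ at least $p^m$. Since w.p.~$1$ the play leaves $C$ only finitely often, we get $\Pr[F_t^C]\to0$. When $v_t\in C$ and $F_t^C$ fails, the next $m$ steps have conditional expected cost at least $J_m(C)$. So the expected cost of steps $t+1,\dots,t+m$ is at least $\sum_C\mu_CJ_m(C)-o(1)$ as $t\to\infty$. Summing over $t=0,m,2m,\dots$ gives $\liminf_n\cost_n(f)/n\ge\sum_C\mu_CJ_m(C)/m$. Now let $m\to\infty$.
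\qed
\end{proof}

\subsection{Finite-Memory Protocols}
\label{sec:finite}

The numbers $J_m(C)/m$ approach $\rho(C)$ from below, but they give no indication of when to stop. The next lemma supplies the matching upper bound.

\begin{lemma}\label{lem:key}
Given an EC $C$ of $\Mco$ and a rational $0<\epsilon\le1$, one can compute an integer $m$, a number $b$, a position $v\in C$, and a finite-memory protocol $g$ with the following properties. Started at $v$, the protocol surely stays in $C$, and for all $n$,
\[
\cost_n(g)\le\big(J_m(C)/m+\epsilon\big)\,n+b .
\]
\end{lemma}

The proof takes up this subsection. It uses three scales $m\ll M\ll N$. Values are measured over $m$ steps, plans cover $M$ steps, and blocks last up to $N$ steps.

\paragraph*{Situations}
A \emph{situation} is a pair $x=(\sigma,K)$ with $\emptyset\ne K\subseteq Q$ and $\{\sigma\}\times K\subseteq C$. It describes common knowledge that the position lies in $\{\sigma\}\times K$. For a letter $\sigma'$, let $x\cdot\sigma'=(\sigma',\delta(K,\sigma'))$ if this is a situation, and let $x\cdot\sigma'=\bot$ otherwise. We extend the notation to histories, with $\bot$ absorbing. The situations and $\bot$ are the states of an MDP $\K$, whose actions and probabilities are defined as in $\Mco$.

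An $n$-step protocol is \emph{safe from} $x=(\sigma,K)$ if no possible history leads from $x$ to $\bot$. Equivalently, it stays in $C$ from $(\sigma,q)$ for every $q\in K$. Its cost depends on $\sigma$ but not on $q$, and is at least $J_n(C)$.

By a \emph{component} we mean a maximal EC of $\K$ other than $\{\bot\}$. For a component $D$, let $J_n(D)$ be the least cost of an $n$-step protocol under which some $x\in D$ satisfies $x\cdot h\in D$ for all possible histories $h$. Lemma~\ref{lem:J} holds for $J_n(D)$, with the same proof, and $J_n(D)\ge J_n(C)$. A situation with $|K|=1$ leads only to such situations or to $\bot$. These situations therefore form a component, which we identify with $C$.

\paragraph*{The Scales}
Let $s$ be the number of states of $\K$, and let
\[
\pi=p^s,\qquad H=s/\pi,\qquad \kappa=\frac{\epsilon\pi}{32B},\qquad \eta=\epsilon\kappa^s .
\]
For $m\ge1$, we define $M$, $L$, $R$, and $N$, in this order.
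\begin{itemize}
\item $M$ is the least multiple of $m$ with $\eta M\ge(B+1)\,mHp^{-m}$.
\item $L=\lceil(B+1)M/(\lambda p^M)\rceil$.
\item A \emph{report} of process $i$ consists of an element of $I_i\times O_i$ and a table. The table has an entry for every view of at most $M$ steps in which all received messages have length at most $L$. The entry gives the messages or the output that the process generates in this view, where a message longer than $L$ is replaced by the symbol $\top$. Let $R$ be the least length in which all reports can be encoded in binary.
\item $N=N(m)$ is the least multiple of $2M$ with $\epsilon N/4\ge B(M+H)+\Lambda R+1$.
\end{itemize}

Let $m_0=1$ and $m_{j+1}=N(m_j)$. For each of the fewer than $s$ components $D$, the sequence $J_{m_j}(D)/m_j$ is nondecreasing and lies in $[0,B]$. So there is $j\le sB/\eta$ at which none of these sequences grows by more than $\eta$. We find such a $j$, and fix $m=m_j$ together with its $M,L,R,N$. Let $r(D)=J_m(D)/m$ and $r=r(C)$. For every component $D$ we have
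\begin{equation}\label{eq:stable}
r\le r(D)\qquad\text{and}\qquad J_N(D)\le(r(D)+\eta)N .
\end{equation}

The $s$ intervals $(r+\epsilon\kappa^{i+1},\,r+\epsilon\kappa^i]$, for $0\le i<s$, are disjoint. Hence one of them contains no $r(D)$. We write it as $(r+\kappa\gamma,\,r+\gamma]$, and note that $\eta\le\kappa\gamma$ and $\gamma\le1$. A component is \emph{cheap} if $r(D)\le r+\kappa\gamma$. Thus $C$ is cheap, and every component that is not cheap has $r(D)>r+\gamma$.

By~\eqref{eq:stable}, for each cheap $D$ we can find a situation $x_D\in D$ and an $N$-step protocol $g_D$ that stays in $D$ from $x_D$ and satisfies
\begin{equation}\label{eq:gD}
\cost_N(g_D)\le(r+2\kappa\gamma)N .
\end{equation}
Let $Y=\{x_D:D\text{ is cheap}\}$, and let $G$ be the set of situations from which $Y$ can be reached w.p.~$1$ in $\K$. Note that $G$ contains every cheap component. Finally, let $\beta=r+\pi\gamma/2$.

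The next lemma turns a statement about $M$ steps into exact membership in $G$. This is what keeps errors from accumulating over the blocks.

\begin{lemma}\label{lem:test}
If some $M$-step protocol is safe from a situation $x$ and costs at most $\beta M$, then $x\in G$.
\end{lemma}

\begin{proof}
Let $x\notin G$, and consider an $M$-step protocol that is safe from $x$. It induces a strategy in $\K$. Divide the $M$ steps into windows of length $m$. Call the window that follows a history $h$ \emph{settled} if $x\cdot h$ lies in a component and the continuation surely stays in this component for $m$ steps. With conditional probability at least $p^m$, an unsettled window contains a step of the kind counted in Lemma~\ref{lem:mdp}(c). So the expected number of unsettled windows is at most $Hp^{-m}$.

A settled window in a component $D$ has conditional expected cost at least $m\,r(D)$. As $r+\gamma\le B+1$, the conditional expected cost of every window is at least
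\[
m\big(r+\gamma\cdot\mathbf 1[x\cdot h\text{ is in no cheap component}]\big)-m(B+1)\cdot\mathbf 1[\text{the window is unsettled}].
\]
From a cheap component, $Y$ can be reached w.p.~$1$. Hence, by Lemma~\ref{lem:mdp}(b), each window starts outside the cheap components w.p.\ at least $\pi$. The cost of the protocol is therefore at least
\[
(r+\pi\gamma)M-(B+1)\,mHp^{-m}\ \ge\ (r+\pi\gamma-\eta)M\ >\ \beta M,
\]
where the last inequality follows from $\eta\le\kappa\gamma<\pi\gamma/2$.
\qed
\end{proof}

Next, we choose a time at which $g_D$ is likely to pass this test.

\begin{lemma}\label{lem:cut}
For each cheap $D$, one can compute $t=t_D$ with $N/2\le t\le N-M$ such that:
\begin{enumerate}
\item[(a)] $\cost_{t+1}(g_D)\le(r+\epsilon/8)\,t+BM$.
\item[(b)] The history $h$ of the first $t$ steps satisfies $\Pr[\cost_M(g_D|h)>\beta M]\le\epsilon/(4B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
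Divide the $N$ steps into windows of length $M$. The window that follows $h$ has conditional expected cost $\cost_M(g_D|h)\ge J_M(C)\ge rM$. So its \emph{excess} $\cost_M(g_D|h)-rM$ is nonnegative. By~\eqref{eq:gD}, the expected excesses sum to at most $2\kappa\gamma N$. Thus, one of the last $N/(2M)$ windows has expected excess at most $4\kappa\gamma M$. Let $t$ be the number of steps before it.

By Markov's inequality, the excess of this window is greater than $\pi\gamma M/2$ w.p.\ at most $8\kappa/\pi=\epsilon/(4B)$, which gives~(b). For~(a), we have $\cost_{t+M}(g_D)\le r(t+M)+2\kappa\gamma N$, where $r\le B$ and $2\kappa\gamma N\le4\kappa t\le\epsilon t/8$.
\qed
\end{proof}

\paragraph*{Exchanging Plans}
Suppose that $g_D$ has run for $t_D$ steps, with history $h$. Each process forms the report that consists of its component of the last letter and the table of its part in $g_D|h$. It can do so from its own view. From the tuple $z$ of all reports, one can read the last letter $\sigma$ and simulate the next $M$ steps on every possible input sequence, until a $\top$ is met. We say that $z$ is \emph{accepted} if no $\top$ is met and the simulated protocol costs at most $\beta M$. In this case, let
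\[
x(z)=\Big(\sigma,\ \bigcup_{h'}\delta(K,h')\Big),\qquad\text{where }x_D=(\sigma_D,K)
\]
and $h'$ ranges over the possible histories of length $t_D$ that yield the tuple $z$.

\begin{lemma}\label{lem:report}
If $\cost_M(g_D|h)\le\beta M$, then the tuple that $h$ yields is accepted. If a tuple $z$ is accepted, then $x(z)\in G$.
\end{lemma}

\begin{proof}
In the first claim, since $\beta\le B+1$, inequality~\eqref{eq:length} shows that $g_D|h$ sends no message longer than $L$ in its first $M$ steps. So the simulation meets no $\top$ and reproduces $g_D|h$.

For the second claim, the simulated protocol agrees for $M$ steps with $g_D|h'$, for \emph{every} $h'$ that yields $z$. Since $g_D$ stays in $D$ and $t_D+M\le N$, each $x_D\cdot h'$ is a situation from which the simulated protocol is safe. Hence $x(z)$ is a situation, and the simulated protocol is safe from it as well. It costs at most $\beta M$, so Lemma~\ref{lem:test} applies.
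\qed
\end{proof}

\paragraph*{The Protocol}
We now define $g$. It proceeds from one \emph{checkpoint} to the next. A checkpoint occurs right after a communication phase. At a checkpoint, all processes hold the same situation $x\in G$, the true position belongs to $x$, and nothing else is remembered. The first checkpoint is the situation $x_C$, which consists of a single position $v$.

\begin{itemize}
\item If $x\notin Y$, the processes make a \emph{steering step}. They apply the rule that the strategy of Lemma~\ref{lem:mdp}(b), for the target $Y$, prescribes in $x$. In the next communication phase they broadcast the resulting letter $\sigma'$. The new checkpoint is $x\cdot\sigma'\in G$.
\item If $x=x_D$, they run a \emph{block}. They follow $g_D$ for $t=t_D$ steps. In the communication phase of step $t+1$, they send the messages of $g_D$ and also broadcast their reports $z$.
\begin{itemize}
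\item If $z$ is accepted, the new checkpoint is $x(z)$, which is in $G$ by Lemma~\ref{lem:report}.
\item Otherwise, they complete step $t+1$ according to $g_D$. In the next communication phase they broadcast the history $h$ of the $t+1$ steps of the block. The new checkpoint is $x_D\cdot h\in D\subseteq G$.
\end{itemize}
\end{itemize}

In all cases, the new situation contains the true position. The play surely stays in $C$, since steering stays in $G$ and $g_D$ is safe from $x_D$. Blocks have bounded length, so $g$ has finite memory.

It remains to bound the cost. A \emph{cycle} is a block together with the steering steps that follow it. Consider a cycle that starts at $x_D$, and let $t=t_D$. It lasts at least $t$ steps. The distribution of its letters and messages depends only on $x_D$, whatever the true state of $\A$ is. Its expected cost has four parts:
\begin{itemize}
\item Following $g_D$ costs at most $(r+\epsilon/8)t+BM$, by Lemma~\ref{lem:cut}(a).
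\item The reports cost at most $\Lambda R$.
\item Broadcasting the block costs at most $\frac{\epsilon}{4B}\cdot B(t+1)\le\epsilon t/4+1$, by Lemmas~\ref{lem:cut}(b) and~\ref{lem:report}.
\item Steering costs at most $BH$, by Lemma~\ref{lem:mdp}(b).
\end{itemize}
By the choice of $N$ and since $t\ge N/2$, the sum is at most $(r+3\epsilon/8)t+\epsilon N/4\le(r+\epsilon)t$. Along every play, the numbers $t_D$ of the cycles that start within the first $n$ steps sum to at most $n+N$. Therefore $\cost_n(g)\le(r+\epsilon)(n+N)$. This proves Lemma~\ref{lem:key}, with $b=(B+1)N$.
\qed

\subsection{Infinite-Memory Protocols}
\label{sec:infinite}

The protocol of Lemma~\ref{lem:key} stays in $C$, but it may violate the parity condition. For general parity conditions, infinite memory may be needed even by a single process~\cite{AKV16}.

\begin{lemma}\label{lem:live}
Let $C$ be a GEC, and let $\epsilon$ and $m$ be as in Lemma~\ref{lem:key}. For every starting position in $C$, one can construct a protocol $f$ that surely satisfies the parity condition and has $\cost(f)\le J_m(C)/m+2\epsilon$. If all the ranks in $C$ are even, then $f$ has finite memory.
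\end{lemma}

Intuitively, as in~\cite{AKV16}, we alternate ever longer runs of $g$ with attempts to visit the maximal rank of $C$, and give up on the cost if an attempt takes too long. The new obstacle is that an attempt needs the exact position. Recovering it after $T$ steps of $g$ may cost $BT$, which is not negligible in comparison with the run itself. We therefore choose $T$ at random among many powers of two, using the inputs as the source of randomness. At any given time, it is then unlikely that a synchronization of comparable size has taken place, and the expected total cost of the synchronizations is sublinear. The proof is in Appendix~\ref{app:live}.

\begin{proof}[of Theorem~\ref{thm:main}]
We check whether $v_0\in W$. If so, we apply Lemma~\ref{lem:key} with precision $\epsilon/3$ to each maximal GEC $C$. This gives an integer $m_C$, and we set $\theta(C)=J_{m_C}(C)/m_C$ and $u=\val(\theta)$. Since $\theta\le\rho$, Lemma~\ref{lem:lower} shows that every correct protocol $f'$ has $\liminf_n\cost_n(f')/n\ge u$.

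Take an optimal memoryless strategy in $\M_\theta$. Its expected mean cost is $u$, so there is a time $T$ at which the expected cost of the current position is at most $u+\epsilon/3$. The protocol $f$ follows this strategy for $T$ steps with full communication, and broadcasts the last letter. If the position is now in a maximal GEC, then $f$ continues as in Lemma~\ref{lem:live}. Otherwise, it follows the memoryless winning strategy with full communication, at a cost of at most $B$ per step. In both cases the parity condition surely holds, and the long-run cost exceeds the cost of the position in $\M_\theta$ by at most $2\epsilon/3$. So $f$ is correct and $\cost(f)\le u+\epsilon$.

If $\A$ is co-B\"uchi, then all ranks in a GEC are $0$, which gives Item~1. Item~2 holds since the lower bound $u$ applies to the $\liminf$, and $\epsilon$ is arbitrary. For Item~3, the number $N(m)$, and the time needed to compute the numbers $J_{N(m)}(D)$, are bounded by a tower of fixed height in $m$ and the size of the input. The function $N$ is iterated at most $sB/\eta+1$ times, which is doubly exponential in the size of the input. The remaining steps are elementary in the numbers so obtained. In particular, in a finite Markov chain with rational data, the expected total cost of $n$ steps differs from $n$ times the mean cost by at most an exponential in the size of the chain, and this bounds $T$.
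\qed
\end{proof}

The proof also identifies the optimum, as $\costs(\M)=\val(\rho)$.

\subsection{Comparison with Related Work}
\label{sec:comparison}

Both~\cite{AKV16} and our algorithm give a value to each maximal GEC and then solve an ordinary MDP. In~\cite{AKV16}, this value is itself the solution of a finite MDP. Here it is a limit of finite-horizon problems of decentralized control, and by Theorem~\ref{thm:undec} one cannot even test it for zero.

Without the automaton, our model is a decentralized MDP with costly communication, in the spirit of~\cite{GZ04,SKJN21}. In that case a constant number of bits resynchronizes the processes, so doing this every $n$ steps adds only $O(1/n)$ to the cost. With the automaton, this overhead need not vanish. Section~\ref{sec:finite} replaces it by one that does.

Two features of the model cannot be dropped. If the network is removed, then in the proof of Theorem~\ref{thm:undec} a correct protocol exists iff there is a tiling. If the distribution of the inputs may depend on a state that is hidden from all the processes together, then already one process can face an arbitrary partially observable MDP, whose optimal mean cost cannot be approximated~\cite{MHC03}.

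We leave three questions open. First, for general parity conditions, we do not know whether the optimum over finite-memory protocols is computable. Lemma~\ref{lem:live} uses infinite memory, and it relies on the limit being taken outside the expectation, as it is in~\cite{AKV16}. The finite-memory protocols of Theorem~\ref{thm:main} do not rely on this, since their average cost converges w.p.~$1$. Second, our costs depend on the letters and not on the state of $\A$. Lemma~\ref{lem:report} uses this when it assigns a single cost to a whole set of states. Third, we do not know whether an elementary algorithm exists.

\section{Applications}

We describe three synthesis problems that reduce to distributed parity-MDPs. The reductions can be combined, with any rational weights on the different costs.

\subsection{Communication in Arbitrary Architectures}

An \emph{architecture} specifies the signals that each process reads and writes. A signal that is read is either an external input, or an output of another process in the previous step. These connections are free, and we assume that each external input is read by some process. In addition, the processes have a priced network as in Section~\ref{sec:prelim}. The external inputs follow a Markov chain with positive rational transition probabilities, for example the uniform distribution.

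\begin{corollary}\label{cor:comm}
For every architecture and LTL formula $\psi$, the infimum of the expected communication cost per step, over all protocols that realize $\psi$, is computable to any precision. An $\epsilon$-optimal protocol can be synthesized, and it has finite memory if $\psi$ is a safety formula.
\end{corollary}

\begin{proof}
Let $I_i$ and $O_i$ be the sets of assignments to the signals that process $i$ reads and writes. The distribution $P$ draws the external inputs and copies the other signals from the previous letter. Let $c\equiv0$, and let $\A$ be a DPW for $\psi$, with ranks in $\{0,1\}$ if $\psi$ is a safety formula. Every sequence of external inputs is possible, so a protocol is correct iff it realizes $\psi$. Now apply Theorem~\ref{thm:main}.
\qed
\end{proof}

The corollary includes the architectures with information forks. In our timing, an input can be communicated only after the outputs of its step. To allow it to be communicated before them, we split each step into one in which inputs are read and one in which outputs are generated, and add a clock bit to the inputs. Every formula that a single controller can realize then has a finite cost.

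\subsection{Penalties on Undesired Scenarios}

In~\cite{AKV16}, a penalty is charged whenever a finite word from a given regular language has just occurred. In the distributed setting we can handle two kinds of such scenarios. The first is any regular scenario over the signals of one process. The second is any scenario of bounded length over all the signals, such as two processes switching on their transmitters in consecutive steps.

For the first kind, we add the state of a monitor for the scenario to the input of the process. For the second, we add to the input of each process its own last few inputs and outputs. In both cases, the new components are determined by the previous letter, and they tell a process nothing that it did not know. The penalty is now a function of the letter. So Theorem~\ref{thm:main} approximates the least expected sum of penalties and communication costs among the protocols that realize the specification.

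\subsection{Sensing}

Suppose that the external inputs are drawn uniformly and independently in each step. Each process has access to some of them, and pays for every signal that it chooses to read~\cite{AKK15,AKV16}. Several processes may have access to the same signal. A process can thus sense a signal, ask another process about it, or act without knowing it.

\begin{corollary}
For every $\omega$-regular specification, the infimum of the expected sum of sensing and communication costs per step, over all protocols that realize it, is computable to any precision. An $\epsilon$-optimal protocol can be synthesized.
\end{corollary}

\begin{proof}
We add to the output of a process the set of signals that it senses in the next step, and let $c$ charge for these sets. The input of the process consists of the values of the signals it chose, with blanks for the rest. The distribution of the joint input then depends only on the previous letter. An initial dummy step serves for choosing the first sets.

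Following~\cite{AKV16}, a word of letters is accepted if every assignment to the signals that no process sensed yields a computation that satisfies the specification. This condition is effectively $\omega$-regular, by closure under projection and complementation. The behavior of a protocol does not depend on the values of these signals, so it is correct iff it realizes the specification. Now apply Theorem~\ref{thm:main}.
\qed
\end{proof}

\appendix

\section{The Bounds in Lemma~\ref{lem:mdp}}
\label{app:mdp}

Consider a Markov chain with at most $s$ states whose positive probabilities are at least $p$. If a set is reachable from a state, then it is reached within $s$ steps w.p.\ at least $p^s$. If it is reachable from all states, then it is reached in expected time at most $sp^{-s}=H$.

For~(b), take a memoryless strategy that maximizes the probability of reaching $Y$ from every state, and make $Y$ absorbing. From $G$, the resulting chain stays in $G$, and $Y$ is reachable from all states of $G$. From a state outside $G$, the chain has a path to a state from which $Y$ is unreachable. The two bounds follow.

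For~(c), call an action \emph{internal} if it surely keeps the play in the maximal EC of the current state. Collapse each maximal EC to one state, delete its internal actions, and give it an action that stops the play. The resulting MDP has no EC, so every strategy stops w.p.~$1$. The maximal expected number $\varphi(x)$ of steps before stopping is attained by a memoryless strategy, and thus $0\le\varphi\le H$. Regard $\varphi$ as a function on the original states. An internal action leaves $\varphi$ unchanged, and every other action decreases it by at least $1$ in expectation. So the expected number of actions that are not internal is at most $H$. Every step counted in~(c) uses such an action.

\section{Proof of Lemma~\ref{lem:live}}
\label{app:live}

Let $g$, $v$, and $b$ be given by Lemma~\ref{lem:key}, and let $r=J_m(C)/m$. With full communication, the processes can reach any chosen position of $C$ w.p.~$1$ while surely staying in $C$. By Lemma~\ref{lem:mdp}(b), they can do so with finite memory and with a computable bound on the expected time.

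If all ranks in $C$ are even, the processes move to $v$ in this way and then run $g$ forever. Every computation stays in $C$ and thus satisfies the parity condition, and the cost is at most $r+\epsilon$.

We turn to the general case. A position $(\sigma,q)$ is \emph{noisy} if $P(\sigma,\cdot)$ gives positive probability to at least two inputs. Each of these inputs then has probability at most $1-p$. The protocol works in stages $j=1,2,\dots$, each of which starts at a position of $C$ that all the processes know. Stage $j$ has three parts.

\begin{enumerate}
\item \emph{Tour.} Using full communication and staying in $C$, the processes visit a position of maximal rank in $C$. Then, if $C$ has a noisy position, they take a step from such a position $j$ times. Finally, they go to $v$. By Markov's inequality, we can compute $\ell_j\ge1$ such that, from every starting position, the tour fails to end within $\ell_j$ steps w.p.\ at most $2^{-j}\epsilon/B$. If this happens, the processes \emph{give up}, and follow the winning strategy with full communication forever.
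\item \emph{Run.} Otherwise, let $w$ and $h$ be the starting position and the history of the tour. The processes run $g$ from $v$ for $T(j,w,h)$ steps.
\item \emph{Synchronization.} If $C$ has a noisy position, they broadcast the letters of the run. If not, these letters are known in advance and nothing is sent.
\end{enumerate}

Let $S_j=\ell_1+\dots+\ell_j$. For each $j$ there are finitely many pairs $(w,h)$. We can therefore choose $T$ to be a computable injection into the powers of two, with $T(j,w,h)\ge jS_{j+1}$.

\paragraph*{Correctness}
A computation that gives up does so in $C\subseteq W$, and is winning. Every other computation completes infinitely many stages. It stays in $C$ and visits the maximal rank of $C$ infinitely often, and this rank is even.

\paragraph*{Cost}
We bound the expected cost of the first $n$ steps.

The probability of ever giving up is at most $\epsilon/B$, so the steps after giving up contribute at most $\epsilon n$.

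If stage $j\ge2$ has started by time $n$, then $n\ge(j-1)S_j$. Let $j(n)$ be the largest $j$ that satisfies this inequality. Then $j(n)\to\infty$, and so $S_{j(n)}\le n/(j(n)-1)=o(n)$. Along every play, both the number of stages and the number of tour steps up to time $n$ are at most $S_{j(n)}$. In particular, the tours contribute $o(n)$.

When a run starts, the number $n'$ of its steps that fall within the first $n$ steps is already determined. These steps have conditional expected cost at most $(r+\epsilon)n'+b$. Hence the runs contribute at most $(r+\epsilon)n+bS_{j(n)}=(r+\epsilon)n+o(n)$.

Finally, suppose that $C$ has a noisy position, and let $\xi_e$ be the probability that some run has length $2^e$. At most one triple satisfies $T(j,w,h)=2^e$. Its history $h$ includes at least $j$ steps from noisy positions, so $\xi_e\le(1-p)^j$. Each $j$ has finitely many triples, and so $\xi_e\to0$. A synchronization after a run of length $2^e$ costs at most $B2^e$, and it can take place by time $n$ only if $2^e\le n$. Thus, the synchronizations contribute at most
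\[
B\sum_{e:\,2^e\le n}\xi_e\,2^e=o(n).
\]

Altogether, $\cost_n(f)\le(r+2\epsilon)n+o(n)$.
\qed

\end{document}
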